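\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\DD{\mathbb D}\def\HH{\mathcal H}\def\cD{\mathcal D}\def\cK{\mathcal K}
\def\om{\omega}\def\Om{\Omega}\def\si{\sigma}\def\al{\alpha}\def\de{\delta}
\def\De{\Delta}\def\la{\lambda}\def\La{\Lambda}\def\ep{\varepsilon}
\def\ka{\kappa}\def\Si{\Sigma}

\begin{document}

\title[Systems of It\^o equations driven by fractional Brownian motion]
{Systems of It\^o equations driven by fractional Brownian motion:
local solutions and optimal regularity of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $dx=b(t,x,\om)dt+\sum_j\si_j(t,x,\om)dB^j$ in $\RR^d$, where $B$ is an $m$-dimensional fractional Brownian motion of Hurst parameter $H>1/2$, the differential is of It\^o (Wick) type, and the data may anticipate. For $d=m=1$, Hu obtained a unique solution up to a positive random time. We extend this to all $d$ and $m$ and find how much regularity the extension needs. Analytic data always suffice. If the Jacobians of the $\si_j$ have a common symmetrizer, data of Gevrey order $2H$ suffice. Every larger order fails, almost surely, already for a linear $2\times2$ system. If the Jacobians are simultaneously diagonalizable, every order below $1/(1-H)$ suffices, and this range is optimal for a pathwise theorem. Smooth data suffice if, in addition, the eigenspaces are constant along the fields $\si_j$.
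\end{abstract}

\maketitle

\section{Introduction}

Fix $H\in(1/2,1)$, an exponent $q\in(1/H,2)$ and integers $d,m\ge1$. Write $\|\om\|_{a,b}$ for the $q$-variation of a path $\om$ on $[a,b]$. Let $\Om$ be the set of continuous $\om:[0,1]\to\RR^m$ with $\om(0)=0$ and $\|\om\|_{0,1}<\infty$. It carries the probability $\PP$ under which the components of the coordinate process $B$ are independent fractional Brownian motions of Hurst parameter $H$. Other time horizons reduce to this one by scaling.

Equations driven by $B$ are well understood for the pathwise integral, which we denote by $\de B$ (see \cite{FV}). We are concerned with the centered It\^o integral $dB$ of \cite{DHP} and with the system
\begin{equation}\label{sde}
dx(t)=b(t,x(t),\om)\,dt+\sum_{j=1}^m\si_j(t,x(t),\om)\,dB^j(t),\qquad x(0)=\eta(\om).
\end{equation}
For scalar equations with a linear diffusion coefficient, Jien and Ma \cite{JM} proved global well-posedness by adapting the anticipating Girsanov transformation of Buckdahn \cite{Bu}. The work closest to ours is that of Hu \cite[Theorem 5.14]{Hu}, who solved the nonlinear equation with $d=m=1$ up to a positive random time. It is remarked in \cite{Hu} that systems differ from this case only in notation. We shall see that they differ in substance.

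To explain why, put $A_j=\partial_x\si_j$. In terms of the pathwise integral, \eqref{sde} becomes
\begin{equation}\label{pathwise}
\de x+\sum_jA_j\,\DD_{v^j_t}x\,dt=\Big(b-\sum_j\DD_{v_t^j}\si_j\Big)dt+\sum_j\si_j\,\de B^j ,
\end{equation}
where $\DD_{v^j_t}$ differentiates in $\om$ along a path $v^j_t$ that changes with $t$. This is a first order partial differential equation in infinitely many variables. When $d=1$ it has characteristic curves, and these are the basis of \cite{Hu}. When $d\ge2$ it need not be hyperbolic. Even if the $A_j$ are symmetric, the usual combination of energy estimates and Sobolev embedding is unavailable, because the dimension is infinite.

Let $G^s$ denote the Gevrey class of order $s$, so that $G^1$ means analytic and $G^\infty$ means smooth. Our main result, Theorem \ref{main}, gives a unique solution up to a positive stopping time for data in $G^s$ in each of the following cases.
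\begin{enumerate}
\item[(A)] The $A_j$ are arbitrary and $s=1$.
\item[(B)] The $A_j$ have a common symmetrizer and $s=2H$. This covers gradient noise $\si_j=\nabla V_j$.
\item[(C)] The $A_j$ are simultaneously diagonalizable over $\RR$ and $s=q/(q-1)$. Taking $q$ close to $1/H$ covers every order below $1/(1-H)$. An example is one noise whose Jacobian has separated real eigenvalues.
\item[(D)] The $A_j$ are as in (C), their eigenspaces are constant along the fields $\si_j$, and $s=\infty$. This covers scalar equations with any number of noises, and systems coupled only through the drift.
\end{enumerate}
Theorem \ref{sharp} shows that the exponents in (A), (B) and (C) cannot be raised. In particular, for systems no bound in terms of finitely many derivatives of the data is possible. In the scalar case \cite{Hu} asks for fewer derivatives than (D) does, and we claim no gain in that respect.

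The argument has three parts.
\begin{enumerate}
\item[(i)] In Section 3 we expand $t\mapsto v^j_t$ in the Haar basis and prove energy and Sobolev inequalities on boxes in the Haar coordinates. Their constants do not depend on the dimension, and the exponent $2H$ comes from them.
\item[(ii)] In Section 4 these inequalities are used to solve quasilinear systems in the variable $\om$. Section 5 reduces \eqref{sde} to such a system by the pathwise flow, in the manner of Doss \cite{Do}.
\item[(iii)] In Section 6 we superpose explicit plane waves to prove optimality.
\end{enumerate}

Several ideas come from deterministic theory. Case (A) is a Cauchy--Kovalevskaya theorem; abstract and infinite-dimensional versions are in \cite{Ni,YZ}. The exponent in (C), the regularization of a rough symmetrizer at a frequency-dependent scale, and the resonance that proves optimality go back to Colombini, De Giorgi and Spagnolo \cite{CDS}; see also \cite{CNR}. Brenner \cite{Br} showed that symmetric systems with noncommuting matrices admit no $L^\infty$ estimate. In our setting this loss is repeated on many short time intervals, by means of a product of Rudin--Shapiro type \cite{Ru}.

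\section{Preliminary}

\subsection{Derivatives and integrals}
Put $\al=2H-1$ and $\phi(t)=H\al|t|^{\al-1}$. Let $\HH$ be the space of absolutely continuous $h\in\Om$, with norm $\|h\|=\int_0^1|\dot h|\,dt\ge\|h\|_{0,1}$. Derivatives in $\om$ are Fr\'echet derivatives of $h\mapsto F(\om+h)$ on $\HH$. They are denoted by $\DD^nF$, and $\DD_hF=\DD F[h]$.

Let $v^j_t\in\HH$ have $j$-th component $\int_0^\cdot\phi(t-t')dt'$ and all other components zero. Scaling gives
\begin{equation}\label{modulus}
\int_\RR|\phi(t+a)-\phi(t)|\,dt=C|a|^\al,\qquad\text{so}\qquad\|v^j_t-v^j_{t'}\|\le C|t-t'|^\al .
\end{equation}
As in \cite{Hu}, we take the relation proved in \cite{DHP} as the definition of the It\^o integral:
\[
\int_0^tf\,dB^j=\int_0^tf\,\de B^j-\int_0^t\DD_{v^j_{t'}}f(t')\,dt'.
\]
We use the standard theory of Young integrals and equations \cite{FV}, in particular
\begin{equation}\label{young}
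\Big\|\int_a^\cdot f\,\de\om\Big\|_{a,b}\le C\big(\sup|f|+\|f\|_{a,b}\big)\|\om\|_{a,b}.
\end{equation}
The function $t\mapsto\|\om\|_{0,t}$ is continuous, and $\|\om\|_{t',t}^q\le\|\om\|_{0,t}^q-\|\om\|_{0,t'}^q$. For $0<\De\le1$ set
\[
\cD_\De=\{(t,\om):\ 0\le t<\De,\ \|\om\|_{0,t}<\De\}.
\]
The time sections of this set are open in the directions of $\HH$.

\subsection{Gevrey classes}
A smooth map $g$ between Banach spaces is of \emph{class $G^s$ with constant $K$} if $\|D^ng\|\le K^nn!^s$ on its domain for all $n\ge1$. It is of class $G^\infty$ if each derivative of order $n\ge1$ is bounded; then $K$ stands for the list of bounds. Functions of $(t,x,\om)$ are differentiated in $\RR^d\times\HH$, and their constants are required to be uniform in $t$.

For $1\le s<\infty$ put $a_n=n!^s(n+1)^{-2}$ and $\nu=2^{s-1}$.

\begin{lemma}\label{comb}
There is $C=C(s)$ such that, for $n,k\ge1$,
\begin{gather}
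k!^s\sum_{|\pi|=k}\nu^{\,n-\max_{\beta\in\pi}|\beta|}\prod_{\beta\in\pi}a_{|\beta|}\le C^ka_n,\label{comb1}\\
\sum_{k=1}^n\binom nk\nu^{\min(k,n+1-k)}a_ka_{n+1-k}\le C(n+1)a_n.\label{comb2}
\end{gather}
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$ into $k$ blocks.
\end{lemma}

\begin{proof}
The left side of \eqref{comb1} equals
\[
n!^s\sum_{n_1+\dots+n_k=n,\ n_i\ge1}\Big(\frac{k!\prod n_i!}{n!}\Big)^{s-1}\nu^{n-\max n_i}\prod(n_i+1)^{-2}.
\]
Counting only the ordered partitions that put $1,\dots,k$ in different blocks gives
\[
\frac{n!}{k!\prod n_i!}\ge\frac{(n-k)!}{\prod(n_i-1)!}\ge2^{\,n-\max n_i-k+1}.
\]
For the last inequality, order the $n_i$ decreasingly and use $\binom{2p}p\ge2^p$. Since $\sum\prod(n_i+1)^{-2}\le C^k(n+1)^{-2}$, we obtain \eqref{comb1}.

Next let $p=\min(k,n+1-k)$. Then $\binom{n+1}k=\prod_{i=1}^p\frac{n+1-p+i}i\ge(n+1)2^{p-2}$. As $\binom nk\le\binom{n+1}k$, the $k$-th term of \eqref{comb2} is at most $C(n+1)\,n!^s(k+1)^{-2}(n+2-k)^{-2}$. Summing over $k$ finishes the proof.
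\end{proof}

\begin{lemma}\label{calc}
The class $G^s$ is stable under differentiation, composition and products of bounded maps. If $\Psi(X,p)$ is of class $G^s$ with $\|D_X\Psi\|\le1/2$, then a continuous solution of $X(p)=\Psi(X(p),p)$ is of class $G^s$. The new constants depend only on the old ones.
\end{lemma}

\begin{proof}
We use the formula of Fa\`a di Bruno,
\begin{equation}\label{faa}
D^n(g\circ U)=\sum_\pi D^{|\pi|}g\,\big[D^{|\beta|}U:\beta\in\pi\big],
\end{equation}
which settles the case $s=\infty$. Let $s<\infty$. Differentiation is clear, and products are compositions. A map $U\in G^s$ satisfies $\|D^nU\|\le Ra_n\rho^{-n}$ with $R$ as small as we wish, provided $\rho$ is small. By \eqref{comb1}, the terms of \eqref{faa} with $|\pi|=k$ then contribute at most $(CKR)^ka_n\rho^{-n}$. Summing over $k$ treats compositions.

The implicit function $X$ is smooth. Apply \eqref{faa} to $U=(X,p)$, and move the term $D_X\Psi\,D^nX$ to the left. If the bound on $U$ holds for the orders less than $n$, where $n\ge2$, we get $\|D^nX\|\le2\sum_{k\ge2}(CKR)^ka_n\rho^{-n}$. This is at most $Ra_n\rho^{-n}$ for small $R$. Choose $\rho$ so that the bound holds for $n=1$, and use induction.
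\end{proof}

\section{Linear estimates}

This section and the next deal with the system
\begin{equation}\label{red}
\partial_tu+\sum_jM_j(t,u,\om)\,\DD_{v^j_t}u=f(t,u,\om),\qquad u(0)=\eta .
\end{equation}

\begin{hypothesis}\label{hred}
The map $\eta:\Om\to\RR^d$ is measurable and of class $G^s$. The functions $M_j(t,y,\om)$ and $f(t,y,\om)$ are defined for $(t,\om)\in\cD_{\De_0}$ and $|y-\eta(\om)|<1/2$. They are measurable, continuous in $t$, bounded and of class $G^s$. One of the following holds.
\begin{enumerate}
\item[(A)] $s=1$.
\item[(B)] $s=2H$, and there is a symmetric matrix $S(t,y,\om)$ with $K^{-1}\le S\le K$ such that every $SM_j$ is symmetric.
\item[(C)] $s=q/(q-1)$, and $M_j=\sum_i\la_{ij}P_i$, where the $\la_{ij}$ are real, $\sum_iP_i=I$ and $P_iP_k=\de_{ik}P_i$.
\item[(D)] $s=\infty$, and the $M_j$ have the form in (C).
\end{enumerate}
The functions $S,P_i,\la_{ij}$ are continuous in $t$, bounded and of class $G^\infty$. The increments of $S$ and $P_i$ over $[t',t]$ are at most $K(t-t'+\|\om\|_{t',t})$, and at most $K(t-t')$ in case (D). All bounds and class constants are denoted by $K\ge1$.
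\end{hypothesis}

The letters $C$ and $C_0$ denote constants that depend only on $K,\De_0,H,q,d,m$. We fix one such constant $c$ larger than $K\sup|SM_j|$ in case (B), and larger than $\sup|\la_{ij}|$ in cases (C) and (D).

\subsection{Cones and norms}
Let $\chi_l$, $l\ge0$, be the Haar functions, normalized so that $|\chi_l|$ is the indicator of a dyadic interval $I_l$. Thus $\chi_0=1$, and $|I_l|=2^{-p}$ for $2^p\le l<2^{p+1}$. Put
\[
e_{lj}=|I_l|^{-1}\int_0^1\chi_l(t)v^j_t\,dt,\qquad v^{j,p}_t=\sum_{l<2^p}\chi_l(t)e_{lj}.
\]
Then $v^{j,p}_t$ is the mean of $v^j$ over the dyadic interval of length $2^{-p}$ that contains $t$. By \eqref{modulus},
\begin{equation}\label{haar}
\|e_{lj}\|\le C|I_l|^\al,\qquad\|v^j_t-v^{j,p}_t\|\le C2^{-p\al}.
\end{equation}
For $N\ge1$, $r,\De\in(0,1)$ and $0\le t\le\De$ define
\[
\cK_t=\Big\{h=\sum_{l<2^N,\,j}\xi_{lj}e_{lj}:\ |\xi_{lj}|\le r|I_l|+c\int_t^\De|\chi_l|\,dt'\Big\}.
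\]
These sets decrease with $t$ and increase with $N$. We regard a function of $h\in\cK_t$ as a function of the coordinates $\xi$.

\begin{lemma}\label{size}
Every $h\in\cK_0$ satisfies $\|h\|\le C(r+\De)$ and $|\dot h|\le C$.
\end{lemma}

\begin{proof}
Consider the terms with $2^p\le l<2^{p+1}$. By \eqref{haar} they contribute at most $C(r+c\De)2^{-p\al}$ to $\|h\|$. Their contribution to $\dot h^j$ is $\phi*g$, where $g=\sum_l\xi_{lj}|I_l|^{-1}\chi_l$ is bounded by $r+c$ and has mean zero on each $I_l$. By \eqref{modulus}, $|\phi*g|\le C2^{-p\al}$. Sum over $p$; the term $l=0$ is bounded directly.
\end{proof}

Take $r$ and $\De$ so small that $\De+C(r+\De)<\De_0$. Given $(t_1,\om)\in\cD_\De$, the \emph{cone} over $\om$ is the set $\{(t,\om+h):t\le t_1,\ h\in\cK_t\}$. It lies in $\cD_{\De_0}$.

For a function $w$ on $\om+\cK_t$, let $|w|_t$ be its supremum norm in cases (A), (C) and (D). In case (B) put
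\[
|w|_t=\sup_Q\Big(\frac1{|Q|}\int_Q|w|^2d\xi\Big)^{1/2},
\]
where $Q$ runs over the boxes in $\cK_t$ whose half-width in each coordinate $\xi_{lj}$ is at least $r|I_l|$. In all cases set
\[
[w]_{n,t}=\sup_{\|k_i\|\le1}\big|\DD^nw[k_1,\dots,k_n]\big|_t,\qquad
\|w\|_{n,t}=\sup_{\om+\cK_t}\|\DD^nw\|.
\]
The next lemma replaces the Sobolev embedding.

\begin{lemma}\label{sob}
Let $s<\infty$. There is $r_0=r_0(H,m)>0$ with the following property. If $r\le r_0\rho$ and $[w]_{k,t}\le Ra_k\rho^{-k}$ for $n\le k\le n+m2^N$, then $\|w\|_{n,t}\le\nu^{n+1}Ra_n\rho^{-n}$.
\end{lemma}

\begin{proof}
Only case (B) needs proof. Each point of $\cK_t$ lies in a box $Q\subset\cK_t$ with half-widths exactly $r|I_l|$. On an interval of length $a$, a function $g$ is bounded by the mean of $|g|+a|g'|$. Applying this in every coordinate gives
\[
\|w\|_{n,t}\le\sum_{k\le m2^N}c_k[w]_{n+k,t},\qquad\text{where}\quad\sum_kc_kz^k=\prod_{l,j}\big(1+2r|I_l|\,\|e_{lj}\|z\big).
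\]
Since $1+\al=s$, we have $|I_l|\,\|e_{lj}\|\le C(l+1)^{-s}$. For $z>0$, the logarithm of the product is therefore at most
\[
m\int_0^\infty\log(1+Crz\,x^{-s})\,dx=C'(rz)^{1/s}.
\]
Taking $z=k^s/r$ yields $c_k\le(Cr)^kk!^{-s}$. With $x=(Cr/\rho)^{1/s}<1$ it follows that
\[
\|w\|_{n,t}\le Ra_n\rho^{-n}\sum_k\Big(\binom{n+k}kx^k\Big)^s\le Ra_n\rho^{-n}(1-x)^{-s(n+1)}.
\]
Because $\nu>1$, we have $(1-x)^{-s}\le\nu$ when $r_0$ is small.
\end{proof}

\subsection{An estimate with loss}
Let $U$ be a function on the cone that is smooth in $h$, is $L$-Lipschitz in $(t,h)$, and satisfies $|U-\eta|<1/2$. Let either $\bar t=t$ or $\bar t=2^{-N}\lfloor2^Nt\rfloor$. A bar means evaluation at $(\bar t,U(\bar t))$, as in $\bar M_j(t)=M_j(\bar t,U(\bar t),\cdot)$. Put
\[
\theta(t)=t+\bar t+\|\om\|_{0,\bar t}^q .
\]

\begin{lemma}\label{lin}
Let $w$ be smooth in $h$, continuous and piecewise $C^1$ in $t$, and let $\partial_tw+\sum_j\bar M_j\DD_{v^{j,N}_t}w=F$ on the cone. In cases (A), (B) and (C), for every $\ka\ge1$,
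\begin{equation}\label{duh}
|w(t)|_t\le C_0e^{C_1\ka\theta(t)}|w(0)|_0+C_1\int_0^te^{C_1\ka(\theta(t)-\theta(t'))}\Big(|F|_{t'}+\ka^{1-s}[w]_{1,t'}\Big)dt'.
\end{equation}
The constant $C_1$ may depend on $L$ and $r$, but not on $N,\De,\om,\ka$. In cases (B) and (C), the term $[w]_{1,t'}$ can be omitted if $\bar t$ is the discrete time and $\ka$ is large enough, depending on $N$. In case (D), \eqref{duh} holds with $\ka=1$ and without that term.
\end{lemma}

\begin{proof}
In case (A) we simply integrate the equation in time. In the other cases put $\gamma=1/q$ for (B) and (C), and $\gamma=1$ for (D). By Hypothesis \ref{hred} and Lemma \ref{size}, the increments of $\bar S$ and $\bar P_i$ over $[t',t]$ are at most $C_1(\theta(t)-\theta(t'))^\gamma$.

Fix $\ep\in(0,1)$ and divide time into the intervals $\{k\ep\le\theta<(k+1)\ep\}$. On each nonempty interval let $S^*$ and $P_i^*$ be the values of $\bar S$ and $\bar P_i$ at its left endpoint. They differ from the current values by at most $C_1\ep^\gamma$.

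\emph{Cases (C) and (D).} Since $P_i^*(\bar M_j-\bar\la_{ij})=(P_i^*-\bar P_i)(\bar M_j-\bar\la_{ij})$, we have, on each interval,
\[
\Big|\Big(\partial_t+\sum_j\bar\la_{ij}\DD_{v^{j,N}_t}\Big)(P_i^*w)\Big|\le C_1\big(|w|_t+|F|_t+\ep^\gamma[w]_{1,t}\big).
\]
The characteristics solve $\dot\xi_{lj}=\bar\la_{ij}\chi_l$. Traced backwards they stay in the cone, because $|\bar\la_{ij}|\le c$. Hence $E(t)=\max_i|P_i^*w(t)|_t$ satisfies, in integrated form,
\begin{equation}\label{ode}
\dot E\le C_1\big(\ka E+|F|_t+\ep'[w]_{1,t}\big)
\end{equation}
with $\ep'=\ep^\gamma$.

\emph{Case (B).} Let $p$ be the largest integer with $p\le N$ and $2^p\le\ka$. Fix a final time $t_2$ and an admissible box $Q\subset\cK_{t_2}$. For $t\le t_2$ let $Q_t$ be the concentric box whose half-widths are increased by $c\int_t^{t_2}|\chi_l|$ for $l<2^p$ and are unchanged for $l\ge2^p$. Then $Q_t$ is admissible in $\cK_t$, and
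\begin{equation}\label{vol}
-\frac d{dt}\log|Q_t|\le\frac{mc}r\sum_{l<2^p}\frac{|\chi_l(t)|}{|I_l|}=\frac{mc}r\,2^p\le C_1\ka .
\end{equation}
Write the equation as
\begin{multline*}
S^*\partial_tw+\sum_{l<2^p,\,j}\chi_l\,\bar S\bar M_j\,\partial_{\xi_{lj}}w\\
=S^*F+\sum_j(\bar S-S^*)\bar M_j\DD_{v^{j,N}_t}w+\sum_j\bar S\bar M_j\DD_{v_t^{j,p}-v_t^{j,N}}w .
\end{multline*}
Take the scalar product with $w$ and integrate over $Q_t$. The matrices $\bar S\bar M_j$ are symmetric, so we may integrate by parts. The resulting interior term involves $\DD_{v^{j,p}_t}(\bar S\bar M_j)$, which is bounded by $C_1$. The flux through a face orthogonal to $\xi_{lj}$ is at most $c|\chi_l|\langle S^*w,w\rangle$, and it is absorbed by the inward motion of that face. By \eqref{haar} and \eqref{vol}, the quantity
\[
E(t)=\Big(\frac1{|Q_t|}\int_{Q_t}\langle S^*w,w\rangle\,d\xi\Big)^{1/2}
\]
satisfies \eqref{ode} with $\ep'=\ep^\gamma+\ka^{-\al}$. The summand $\ka^{-\al}=\ka^{1-s}$ is absent if $p=N$.

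\emph{Changing intervals.} On passing from the interval with index $k$ to the one with index $k'$, $E$ is multiplied by at most $1+C_2(k'-k)\ep^\gamma$, where $C_2$ is a constant of the same kind as $C_1$. The product of these factors between the times $t'$ and $t$ is at most
\[
\exp\big\{C_2\ep^\gamma+C_2\ep^{\gamma-1}(\theta(t)-\theta(t'))\big\}.
\]
In cases (B) and (C) take $\ep=\ep_0\ka^{-s}$ with $C_2\ep_0^\gamma\le1$. In both cases $s(1-\gamma)\le1$, so $\ep^{\gamma-1}\le C_1\ka$ and $\ep^\gamma\le\ka^{1-s}$. Integrating \eqref{ode} gives \eqref{duh}. The constant $C_0$ comes only from the comparison of $E$ with the norm of $w$ and from a factor $e$.

If $\bar t$ is discrete, $\theta$ jumps by at least $2^{-N}$ at every grid point. For large $\ka$ we then have $S^*=\bar S$, $P_i^*=\bar P_i$ and $p=N$, so $\ep'=0$. In case (D) take $\ka=1$ and let $\ep\to0$.
\end{proof}

\section{An approximation principle}

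\begin{theorem}\label{abstract}
Under Hypothesis \ref{hred} there are constants $\De,C>0$ such that \eqref{red} has a measurable solution $u$ on $\cD_\De$, of class $G^s$ with constant $C$, with $|u-\eta|<1/8$. Two solutions of class $G^s$ on $\cD_{\De'}$, where $\De'\le\De_0$, coincide on $\cD_{\De'/C}$, whatever their constants are.
\end{theorem}

\begin{proof}
\emph{Step 1: the scheme.} Fix $N$ and let $\bar t$ be the discrete time. On the union of all the cones we construct $u=u^N$ with $u(0)=\eta$ and
\begin{equation}\label{scheme}
\partial_tu+\sum_j\bar M_j\DD_{v^{j,N}_t}u=\bar f,
\end{equation}
where the bars refer to $U=u$. In case (A) we evaluate $\DD_{v^{j,N}_t}u$ at time $\bar t$ as well, so the scheme is explicit.

In the other cases, between two grid points, \eqref{scheme} is a linear system with smooth time-independent coefficients on each plane $\om'+\sum_jz_jv^{j,N}_{\bar t}$, $z\in\RR^m$. It has the symmetrizer $\bar S$ or $\sum_i\bar P_i^T\bar P_i$. Such a system has a unique smooth solution, which propagates with speed at most $c$ in each $z_j$ and depends smoothly on parameters (see \cite[Chapter 2]{BS}). The domain of dependence $\{|z_j|\le c(t-t')\}$ of a point of a cone lies in that cone. Thus $u$ extends from one grid point to the next, smoothly in $\om$ along $\HH$ and measurably in $\om$, as long as $|u-\eta|<1/2$.

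\emph{Step 2: uniform bounds for $s<\infty$.} Let $R=8C_0K\rho_0$ and $\rho(t)=\rho_0e^{-\La\theta(t)}$. We shall choose, in this order, $\rho_0$ small, $r\le r_0\rho_0/e$ small, $\La$ large and $\De\le1/(3\La)$ small. Then $\rho_0/e\le\rho\le\rho_0$. We prove on every cone, by induction over the grid intervals, that
\begin{equation}\label{ind}
[u]_{n,t}\le Ra_n\rho(t)^{-n}\qquad(n\ge1).
\end{equation}
If $K\rho_0\le4/9$, this holds at $t=0$ with $R/(2C_0)$ in place of $R$.

Assume \eqref{ind} up to a grid point. By Lemma \ref{sob}, $\|u\|_{1,t}\le C$. The scheme then gives $|\partial_tu|\le C$. So $u$ is Lipschitz with a constant independent of all our choices, and $|u-\eta|\le C\De<1/8$. Hence $u$ extends to the next grid interval and Lemma \ref{lin} applies there.

Expand the derivatives of $\bar M_j$ and $\bar f$ by \eqref{faa}. In each term, estimate the factor of highest order in $|\cdot|_t$ and the other factors by Lemma \ref{sob}. Since $\rho\le Ra_1$, the identity map of $\om$ also obeys \eqref{ind}. By \eqref{comb1}, for small $R$,
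\begin{equation}\label{coef}
[\bar M_j]_{n,t}+[\bar f]_{n,t}\le\sum_{k\ge1}(CR)^ka_n\rho^{-n}\le2CRa_n\rho^{-n}\qquad(n\ge1).
\end{equation}
By Lemma \ref{sob}, the same bound holds for $\|\bar M_j\|_{n,t}$ with an extra factor $\nu^{n+1}$.

Consider cases (B) and (C). Take $n_1>2m2^N+1$ so large that $[w]_1$ can be omitted from \eqref{duh} for $\ka=n_1+1$. Let $X$ be the supremum of $[u]_{n,t}\rho(t)^n/a_n$ over $1\le n\le n_1$ and over all times before the next grid point. It is finite. For unit directions $k_i$, the function $w=\DD^nu[k_1,\dots,k_n]$ solves the linear equation of Lemma \ref{lin} with
\[
F=\DD^n\bar f[k_1,\dots,k_n]-\sum_j\sum_{\emptyset\ne\beta\subset\{1,\dots,n\}}\DD^{|\beta|}\bar M_j[k_\beta]\ \DD^{n+1-|\beta|}u[v^{j,N}_t,k_{\beta^c}].
\]
In each product, estimate the factor of lower order in the supremum norm. If that factor is a derivative of $u$, its order is at most $(n_1+1)/2$, so Lemma \ref{sob} uses only orders up to $n_1$. By \eqref{comb2} and \eqref{coef},
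\[
|F|_t\le C_1(n+1)a_n\rho^{-n}(R+X).
\]
Apply \eqref{duh} with $\ka=n+1$. For $n<n_1$ the loss term satisfies the same bound as $F$, since $(n+1)^{1-s}a_{n+1}\le(n+1)a_n$. For $n=n_1$ it is absent. We have $\theta(t)-\theta(t')\ge t-t'$. For $\La\ge4C_1$ it follows that
\[
\frac{[u]_{n,t}\rho(t)^n}{a_n}\le\frac R2+C_1'(R+X)\int_0^t(n+1)e^{-\La n(t-t')/2}dt'\le\frac R2+\frac{4C_1'}\La(R+X),
\]
where $C_1'$ does not depend on $N$, $n_1$ or $\La$. For $\La\ge16C_1'$ this gives $X\le R$. Let $n_1\to\infty$, and pass to the grid point by continuity. This proves \eqref{ind}.

In case (A), \eqref{ind} at time $\bar t$, \eqref{coef} and \eqref{comb2} give $[\partial_tu]_{n,t}\le C_1(n+1)a_n\rho^{-n}R$ directly. Integration in time then yields \eqref{ind} in the same way.

\emph{Step 3: uniform bounds in case (D).} Fix a small $r$, and suppose that $[u]_{1,t}\le2C_0K$ up to a grid point. The source in the equation for $\DD_ku$, $\|k\|\le1$, is at most $C_1(1+[u]_{1,t})$. Lemma \ref{lin} and Gr\"onwall's lemma give $[u]_{1,t}\le C_0Ke^{C_1'\De}+C_1'\De$ on the next interval. This is at most $2C_0K$ for small $\De$. For $n\ge2$, once the lower orders are bounded, the source in the equation for $\DD^nu$ is at most $C_n(1+\sup_{t'\le t}[u]_{n,t'})$. So every order is bounded uniformly in $N$, with the same $\De$.

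\emph{Step 4: the limit.} By Steps 2 and 3 and Lemma \ref{sob}, the functions $u^N$ are of class $G^s$ on $\cD_\De$ and Lipschitz in $t$, uniformly in $N$. Fix an affine space $\om+\HH$. It is separable, so by the Arzel\`a--Ascoli argument a subsequence converges pointwise on the part of $\cD_\De$ over this space. Directional derivatives of every order converge too, because they are uniformly approximated by difference quotients. The limit is of class $G^s$. By \eqref{haar} and dominated convergence it solves \eqref{red}.

Step 5 uses only one space $\om+\HH$ at a time. It shows that all the subsequential limits agree on $\cD_{\De/C}$. So the whole sequence converges there, and its limit is measurable. We rename $\De/C$ as $\De$, decreasing it so that $|u-\eta|<1/8$.

\emph{Step 5: uniqueness.} Let $u,\tilde u$ be solutions on $\cD_{\De'}$. Use cones with $\De=\De'/C$ and $r\le\De$. For a large $C$ they lie in $\cD_{\De'}$, by Lemma \ref{size}. Fix $(t_1,\om)\in\cD_\De$, and take $\bar t=t$ and $U=u$. The difference $z=u-\tilde u$ satisfies
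\[
\partial_tz+\sum_j\bar M_j\DD_{v^{j,N}_t}z=Gz+\sum_j\bar M_j\DD_{v^{j,N}_t-v^j_t}z,
\]
where $G$ is bounded and of class $G^s$, by the mean value formula and Lemma \ref{calc}. In case (D), Lemma \ref{lin} and Gr\"onwall's lemma give $|z(t)|_t=O(2^{-N\al})$, and we are done.

Let $s<\infty$. Choose $\rho_0$ so small that the $n$-th derivatives of $\bar M_j$, $G$, $z$ and $\bar M_j\DD_kz$ (for $\|k\|\le1$) are bounded by $C'a_n\rho_0^{-n}$ for all $n\ge0$. Choose $r\le r_0\rho_0/e$. Suppose that $z$ and all its derivatives vanish on the cones, for every $N$, up to a time $t_*$. This is true for $t_*=0$. Put $\rho(t)=\rho_0e^{-\La(\theta(t)-\theta(t_*))}$ and
\[
X=\sup\big\{[z]_{n,t}\,\rho(t)^{n+1}/a_n:\ n\ge0,\ t_*\le t\le t_1,\ \theta(t)\le\theta(t_*)+1/\La\big\}<\infty .
\]
Differentiate the equation $n$ times and estimate all coefficients in the supremum norm. By \eqref{comb2} and \eqref{haar}, the source and the loss term in \eqref{duh}, with $\ka=n+1$, are at most
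\[
C''(n+1)a_n\rho^{-n-1}\big(X+2^{-N\al}\big).
\]
As in Step 2 we get $X\le C'''(X+2^{-N\al})/\La$ for large $\La$, with $C'''$ independent of $N$, $\La$ and $t_*$. Fix $\La\ge2C'''$; then $X\le2^{-N\al}$. The cones increase with $N$, so Lemma \ref{sob} shows that $z$ and its derivatives vanish on them as long as $\theta(t)\le\theta(t_*)+1/\La$. Since $\theta$ is continuous, finitely many such steps reach $t_1$.
\end{proof}

\section{General systems of stochastic differential equations}

\subsection{Reduction of the equation}

\begin{hypothesis}\label{hmain}
The data $\eta,b,\si_j$ are measurable, and $\eta$ is of class $G^s$. There is a convex open set $O\subset\RR^d$ that contains the unit ball about $\eta(\om)$ for every $\om$. On $[0,1]\times O\times\Om$ the functions $b,\si_j,\partial_t\si_j$ are continuous in $t$, bounded and of class $G^s$. The matrices $A_j=\partial_x\si_j$ satisfy one of the following.
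\begin{enumerate}
\item[(A)] $s=1$, with no further condition.
\item[(B)] $s=2H$, and there is a symmetric matrix $S(t,x,\om)$ with $K^{-1}\le S\le K$ such that every $SA_j$ is symmetric.
\item[(C)] $s=q/(q-1)$, and $A_j=\sum_i\la_{ij}P_i$, where the $\la_{ij}$ are real, $\sum_iP_i=I$ and $P_iP_k=\de_{ik}P_i$.
\item[(D)] $s=\infty$, the $A_j$ have the form in (C), and $(\partial_xP_i)\si_j=0$ for all $i,j$.
\end{enumerate}
The functions $S,P_i,\la_{ij}$ of $(t,x,\om)$ have the regularity required of $\si_j$, with $s=\infty$. All bounds and class constants are denoted by $K\ge1$.
\end{hypothesis}

A \emph{solution of class $G^s$ on $\cD_\De$} is a measurable map $x:\cD_\De\to O$ of class $G^s$, with continuous paths of locally finite $q$-variation, such that the integral form of \eqref{sde} holds at every point of $\cD_\De$.

Let $\Phi_t(y,\om)$ solve the Young equation
\[
\Phi_t=y+\sum_j\int_0^t\si_j(t',\Phi_{t'},\om)\,\de\om^j(t').
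\]
Put $J=\partial_y\Phi_t$ and
\begin{equation}\label{Mf}
M_j=J^{-1}A_j(t,\Phi_t,\om)J,\qquad
f=J^{-1}\Big(b(t,\Phi_t,\om)-\sum_j\DD_{v^j_t}\big[\si_j(t,\Phi_t,\om)\big]\Big).
\end{equation}
The last derivative is taken with $y$ fixed.

\begin{lemma}\label{flow}
For small $\De_0$, the functions \eqref{Mf} satisfy Hypothesis \ref{hred} in the same case, with a new constant $K$, and $|\Phi_t-y|\le1/8$. If $u$ solves \eqref{red} in class $G^s$, then $x=\Phi_t(u)$ solves \eqref{sde} in class $G^s$. Every solution $x$ of class $G^s$ with $|x-\eta|<1/4$ arises in this way.
\end{lemma}

\begin{proof}
Fix $(t_1,\om)\in\cD_{\De_0}$. Let $V$ be the space of continuous paths on $[0,t_1]$ with norm $\sup|X|+\|X\|_{0,t_1}$. For $\|X-y\|_V<1/4$ and small $h$ consider
\[
\Psi(X,y,h)=y+\sum_j\int_0^\cdot\si_j(t,X_t,\om+h)\,\de(\om+h)^j(t).
\]
The path $t\mapsto D^n\si_j(t,X_t,\om+h)$ has its $V$-norm bounded in terms of $D^n\si_j$, $D^n\partial_t\si_j$ and $D^{n+1}\si_j$. The norm of $V$ is submultiplicative, so by \eqref{young} the map $\Psi$ is of class $G^s$. For small $\De_0$ we also have $\|\Psi-y\|_V\le1/8$ and $\|D_X\Psi\|\le1/10$. By Lemma \ref{calc}, the fixed point $\Phi$ is a $V$-valued map of class $G^s$, and $|J-I|\le1/9$. The same lemma shows that $J^{-1}$, $M_j$ and $f$ are of class $G^s$, and so is the inverse of $\Phi_t$ on $\{|x-\eta|<1/4\}$. The functions $M_j$ and $f$ are bounded and continuous in $t$.

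The new symmetrizer is $J^TSJ$ and the new projections are $J^{-1}P_iJ$, with $S$ and $P_i$ evaluated at $\Phi_t$. By \eqref{young}, the increments of $\Phi$ and $J$ over $[t',t]$ are at most $C\|\om\|_{t',t}$. This gives the time regularity in cases (B) and (C). In case (D) we use $\de J=\sum_jA_jJ\,\de\om^j$ to find
\[
\de(J^{-1}P_iJ)=J^{-1}\Big\{\sum_j\big(P_iA_j-A_jP_i+(\partial_xP_i)\si_j\big)\de\om^j+\partial_tP_i\,dt\Big\}J .
\]
The sum vanishes, so $J^{-1}P_iJ$ is Lipschitz in $t$.

For a $C^1$ curve $u$, the chain rule shows that $x=\Phi_t(u)$ satisfies $\de x=\sum_j\si_j\,\de\om^j+J\dot u\,dt$. Conversely, suppose that $\de x=\sum_j\si_j\,\de\om^j+g\,dt$ with $g$ continuous and $|x-\eta|<1/4$. Solve $\dot u=J(t,u)^{-1}g$ with $u(0)=\eta$. Uniqueness for Young equations gives $x=\Phi_t(u)$, and in particular $|u-\eta|\le3/8$, so $u$ exists as long as $x$ does. Finally,
\[
\DD_{v^j_t}\big[\si_j(t,x(t),\om)\big]=\DD_{v^j_t}\big[\si_j(t,\Phi_t(y),\om)\big]\Big|_{y=u}+A_jJ\,\DD_{v^j_t}u .
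\]
Hence \eqref{pathwise} for $x$ is equivalent to \eqref{red} for $u$.
\end{proof}

\subsection{Solution to the original equation}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hmain}. There are $\De,C>0$, depending only on $K,H,q,d,m$, with the following properties.
\begin{enumerate}
\item[(i)] The system \eqref{sde} has a solution $x$ on $\cD_\De$, of class $G^s$ with constant $C$, and $|x-\eta|<1/4$. It is therefore defined up to the stopping time $\tau=\De\wedge\inf\{t:\|B\|_{0,t}\ge\De\}$, which is positive and satisfies
\[
\PP(\tau\le t)\le C\exp\big(-t^{-2H}/C\big).
\]
\item[(ii)] Let $\tilde x$ be any solution of class $G^s$ on $\cD_{\De'}$, $\De'\le\De$. After decreasing $\De'$ if necessary we have $|\tilde x-\eta|<1/4$. Whenever this inequality holds, $\tilde x=x$ on $\cD_{\De'/C}$.
\item[(iii)] If $\eta$ is constant and $b,\si_j$ are adapted, then $x$ is adapted.
\end{enumerate}
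\end{theorem}

\begin{proof}
Existence and uniqueness follow from Lemma \ref{flow} and Theorem \ref{abstract}. A solution $\tilde x$ satisfies a Young equation with bounded drift, so \eqref{young} gives $|\tilde x-\eta|\le C'(t+\|\om\|_{0,t})$ near $t=0$, uniformly in $\om$. This is the first assertion of (ii).

The variable $\|B\|_{0,t}$ has the law of $t^H\|B\|_{0,1}$, which has a Gaussian tail by Fernique's theorem. This gives the bound on $\tau$. Under the assumptions of (iii), $\Phi_t$ and every approximation $u^N(t)$ depend only on the path up to time $t$, and so does $x(t)$.
\end{proof}

\section{Linear and quasilinear examples}

\subsection{Plane waves}
Let $A_j(t)$ be deterministic complex matrices, continuous and of finite $q$-variation in $t$. Let $\ell(\om)=\int_0^1g\cdot\de\om$ with $g$ smooth. Denote by $U(t,t')$ the propagator of
\[
\dot U=-i\sum_j\ell(v^j_t)A_j(t)U .
\]

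\begin{lemma}\label{wave}
For $a\in\CC^d$, the system $dx=\sum_jA_jx\,dB^j$ with $x(0)=e^{i\ell}a$ has a global solution $x=e^{i\ell}Y_ta$, of class $G^1$ on every $\cD_\De$. If $|U(t,t')|\le e^{\mu(t)-\mu(t')}$ for $t'\le t$, where $\mu(0)=0$, then
\[
\|Y_t-U(t,0)\|_{L^2(\PP)}\le Ct^He^{\mu(t)}.
\]
Here $C$ depends only on $d$, $m$ and $\sup|A_j|$.
\end{lemma}

\begin{proof}
We use the classical representation of Wick products by an imaginary Gaussian shift. For a complex path $z$, let $\Psi(z)$ solve
\[
\de\Psi=\sum_jA_j\Psi\,\big(\de z^j-i\ell(v^j_t)dt\big),\qquad\Psi_0=I.
\]
It is entire in $z$ and is bounded by $C'\exp(C'\|z\|_{0,t}^q)$; see \cite{FV}. Let $B'$ be an independent copy of $B$, and put $Y_t(\om)=\EE'\Psi_t(\om+iB')$. Since $q<2$, Fernique's theorem shows that $Y_t$ is entire along $\HH$ and bounded on bounded sets. Cauchy's inequalities then give the class $G^1$.

Gaussian integration by parts in the Riemann sums yields
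\[
\EE'\int_0^tA_j\Psi\,i\,\de B'^j=-\int_0^tA_j\,\DD_{v^j_{t'}}Y_{t'}\,dt'.
\]
Thus $\de Y=\sum_jA_j\big(Y\de\om^j-\DD_{v^j_t}Y\,dt-i\ell(v^j_t)Y\,dt\big)$, which is the required equation for $x$.

With $Z=B+iB'$, variation of constants gives
\[
\Psi_t(Z)=\sum_{n\ge0}\ \sum_{j_1,\dots,j_n}\int_{t_1<\dots<t_n<t}U(t,t_n)A_{j_n}\cdots A_{j_1}U(t_1,0)\,\de Z^{j_1}_{t_1}\cdots\de Z^{j_n}_{t_n},
\]
with propagators between consecutive matrices. The kernels are bounded by $C^ne^{\mu(t)}$. Since $\EE Z^j_tZ^k_{t'}=0$, Wick's formula pairs only $Z$ with $\bar Z$. Moreover $\phi\ge0$ and $\int_0^t\int_0^t\phi(t_1-t_2)\,dt_1dt_2=t^{2H}$. So the $n$-th term has $L^2$ norm at most $(Ct^H)^ne^{\mu(t)}/\sqrt{n!}$. Sum over $n\ge1$ and apply Jensen's inequality.
\end{proof}

\subsection{Optimality of the exponents}
Put $|\eta|_{G^s}=\sup_{n\ge0}\sup_\Om\|\DD^n\eta\|/n!^s$. We call a system \emph{ill-posed in $G^s$ along $(t_p,\om_p)$} if $t_p+\|\om_p\|_{0,t_p}\to0$ and there are solutions $x_p$, each of class $G^1$ on $\cD_{1/4}$, with
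\[
|x_p(0)|_{G^s}\to0,\qquad|x_p(t_p,\om_p)|\to\infty .
\]
The systems below are linear in the component that grows. Multiplying that component by a small constant, we see that ill-posedness excludes parts (i) and (ii) of Theorem \ref{main} holding together in class $G^s$. Let
\[
\Si_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Si_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Si_3=\Si_1\Si_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $s>2H$. For almost every $\om$, the symmetric system
\[
dx=\Si_1x\,dB^1+\Si_2x\,dB^2
\]
is ill-posed in $G^s$ along $(2^{-p},\om)$.
\item[(ii)] Let $s>1$. For almost every $\om$, the system $dx=\Si_3x\,dB^1$ is ill-posed in $G^s$ along $(2^{-p},\om)$.
\item[(iii)] Let $s>q/(q-1)$. The system
\[
dx=\begin{pmatrix}2&z\\-\bar z&-2\end{pmatrix}x\,dB^1,\qquad dz=dB^2+i\,dB^3,\qquad(x,z)\in\CC^2\times\CC,
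\]
has the form required in (C) on $\{|x|<2,\ |z|<3/2\}$. It is ill-posed in $G^s$ along some sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii) we may use complex data, and take the real or imaginary part at the end.

(i) \emph{Step 1: a pulse.} Choose $\zeta\in C_c^\infty(0,1)$ with integral $1$, and put
\[
\varphi(t)=\Big(\tfrac\pi4\big(\zeta(t)-\zeta(t-2)\big),\ \tfrac\pi2\big(\zeta(t-1)-\zeta(t-3)\big)\Big).
\]
Since $\Si_1$ and $\Si_2$ anticommute, the propagator of $\dot U=-i(\varphi_1\Si_1+\varphi_2\Si_2)U$ over $[0,4]$ is
\[
e^{i\pi\Si_2/2}e^{i\pi\Si_1/4}e^{-i\pi\Si_2/2}e^{-i\pi\Si_1/4}=-i\Si_1 .
\]
Exchanging the components of $\varphi$ gives $-i\Si_2$. The Fourier transform of $\phi$ is a positive multiple of $|\xi|^{-\al}$. So $\phi*g=\varphi$ on $\RR$, where $g$ is a constant multiple of $(-\partial^2)^{\al/2}\varphi$. This function is smooth. As $\varphi$ has compact support and mean zero, $|g(t)|\le C(1+|t|)^{-2-\al}$.

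\emph{Step 2: many pulses.} Fix $T=2^{-p}$ with $p\ge1$. Let $n$ be large and even, and let $\ep=1/(n\log n)$. For $1\le k\le n$ put $T_k=T/2+4(k-1)\ep$ and
\[
\varphi^k(t)=\ep^{-1}\varphi\Big(\frac{t-T_k}\ep\Big),\qquad g^k(t)=\ep^{-2H}g\Big(\frac{t-T_k}\ep\Big),
\]
with the two components exchanged when $k$ is even. Then $\phi*g^k=\varphi^k$, and the $\varphi^k$ have disjoint supports in $[T/2,T]$. Define $\ell_k(\om)=\int_0^1g^k\cdot\de\om$. The decay of $g$ gives
\[
\int_0^1\big|\ell_k(v^j_t)-\varphi^k_j(t)\big|\,dt\le C\int_{\RR\setminus[0,1]}|g^k|\,dt\le C_T\,\ep .
\]
For $E\subset\{1,\dots,n\}$ let $\ell_E=\sum_{k\in E}\ell_k$. Its norm as a functional on $\HH$ is at most $\sup_t\sum_k|g^k(t)|\le\la:=C\ep^{-2H}$.

Let $U_E$ and $Y_E$ be the matrices $U(T,0)$ and $Y_T$ of Lemma \ref{wave} for $\ell=\ell_E$. Put $W_k=-i\Si_1$ for odd $k$ and $W_k=-i\Si_2$ for even $k$. Let $W_E$ be the product of the $W_k$, $k\in E$, with $k$ decreasing from left to right. All the propagators are unitary, so
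\begin{equation}\label{UW}
|U_E-W_E|\le C_T\,n\ep,\qquad\|Y_E-U_E\|_{L^2(\PP)}\le CT^H .
\end{equation}

\emph{Step 3: the initial value.} Given a path $\om_0$ and a unit vector $a$, put $z_k(\om)=e^{i\ell_k(\om-\om_0)}$ and
\[
\eta=\frac{I+z_1W_1^{-1}}2\cdots\frac{I+z_nW_n^{-1}}2\,a=2^{-n}\sum_Ee^{i\ell_E(\om-\om_0)}W_E^{-1}a .
\]
The matrices $I,\Si_1,\Si_2,\Si_3$ are orthogonal for the Hilbert--Schmidt product, and each has norm $\sqrt2$. Hence the product of two consecutive factors has norm at most $2^{-1/2}$, and $\sup|\eta|\le2^{-n/4}$. Bernstein's inequality, applied along lines, gives $\|\DD^k\eta\|\le\la^k2^{-n/4}$. Therefore
\[
|\eta|_{G^s}\le2^{-n/4}\exp\big(s\la^{1/s}\big)\le2^{-n/4}\exp\big(C(n\log n)^{2H/s}\big).
\]
Since $s>2H$, this tends to $0$ as $n\to\infty$, uniformly in $\om_0$.

By superposition, the corresponding solution has $x(T,\om_0)=2^{-n}\sum_EY_E(\om_0)W_E^{-1}a$. By \eqref{UW},
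\[
|x(T,\om_0)-a|\le C_T\,n\ep+\Xi(\om_0),\qquad\Xi:=2^{-n}\sum_E|Y_E-U_E|,\qquad\EE\,\Xi\le CT^H .
\]
For each $p$ choose $n$ so large that $C_Tn\ep\le1/4$ and $|\eta|_{G^s}\le p^{-2}$. By the Borel--Cantelli lemma, for almost every $\om_0$ we have $\Xi(\om_0)\le1/4$ for all large $p$. Then $|x(2^{-p},\om_0)|\ge1/2$, and $x_p=px$ has the required properties.

(ii) Take $\ell(\om)=\la\om^1(1)$ and $\psi(t)=\int_0^t\ell(v^1_{t'})dt'$. Then $\dot\psi=\la H(t^\al+(1-t)^\al)$ lies in $[\la H,2\la H]$. The matrix $-i\Si_3$ is Hermitian with eigenvalues $\pm1$. Let $a$ be a unit eigenvector for the eigenvalue $1$. Lemma \ref{wave} applies with $\mu=\psi$, and $|U(t,0)a|=e^{\psi(t)}$. Hence $|x(t)|\ge\frac12e^{H\la t}$ with probability at least $1-Ct^H$. On the other hand $|x(0)|_{G^s}\le\exp(s\la^{1/s})$. For $t=2^{-p}$ take $\la$ large, rescale, and apply the Borel--Cantelli lemma.

(iii) The Jacobian of $\si_1$ is block triangular. It is diagonalizable, with the separated real eigenvalues $0$ and $\pm(4-|z|^2)^{1/2}$. The other two Jacobians vanish. This gives the form in (C).

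Since $z$ does not depend on $\om^1$, Lemma \ref{wave} solves the equation for $x$ when $\om^2$ and $\om^3$ are fixed. Its proof shows that the solution is of class $G^1$ in these variables too. Take $\ell,\psi,a$ as in (ii), put $z(0)=\ep:=\la^{-1/q}/\log\la$, and consider
\[
\om^2(t)+i\om^3(t)=\ep\big(e^{-4i\psi(t)}-1\big).
\]
The $q$-variation of this path is at most $C\ep\la^{1/q}$, which tends to $0$ as $\la\to\infty$. Along it $z=\ep e^{-4i\psi}$, and differentiation shows that
\[
U(t,t')=e^{-2i\psi(t)\Si_1}\,e^{-i\ep(\psi(t)-\psi(t'))\Si_3}\,e^{2i\psi(t')\Si_1}.
\]
So Lemma \ref{wave} applies with $\mu=\ep\psi$, and $|U(t,0)a|=e^{\ep\psi(t)}$. For every small $t$ there is therefore a path $\om^1$ with $\|\om^1\|_{0,t}\le t^{H/2}$ and
\[
|x(t,\om)|\ge\tfrac12\exp\big(Ht\la^{1-1/q}/\log\la\big).
\]
Since $1/s<1-1/q$, this exceeds any fixed multiple of $\exp(s\la^{1/s})$ for large $\la$. Take $t=2^{-p}$, choose $\la$ large, and rescale $x$.
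\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{sharp} show that the symmetrizable systems form a well-posed class in $G^s$ up to and including $s=2H$, and not beyond. Optimality is meant in the sense of Hadamard, for the anticipating initial values that the theorem allows. In part (iii) the bad paths vary with the data. We do not know whether the exponent $1/(1-H)$ can be exceeded if a set of paths of probability zero is discarded, nor whether deterministic data permit larger exponents.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multi-dimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{Br} P. Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, \emph{Math. Scand.} 19 (1966), 27--37.

\bibitem{Bu} R. Buckdahn, Anticipative Girsanov transformations and Skorohod stochastic differential equations, \emph{Mem. Amer. Math. Soc.} 111 (1994).

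\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo, Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 6 (1979), 511--559.

\bibitem{CNR} F. Colombini, T. Nishitani and J. Rauch, Weakly hyperbolic systems by symmetrization, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 19 (2019), 217--251.

\bibitem{Do} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{DHP} T. E. Duncan, Y. Hu and B. Pasik-Duncan, Stochastic calculus for fractional Brownian motion I. Theory, \emph{SIAM J. Control Optim.} 38 (2000), 582--612.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Hu} Y. Hu, It\^o type stochastic differential equations driven by fractional Brownian motions of Hurst parameter $H>1/2$, arXiv:1610.01137.

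\bibitem{JM} Y.-J. Jien and J. Ma, Stochastic differential equations driven by fractional Brownian motions, \emph{Bernoulli} 15 (2009), 846--870.

\bibitem{Ni} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} 12 (1977), 629--633.

\bibitem{Ru} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959), 855--859.

\bibitem{YZ} J. Yu and X. Zhang, Infinite dimensional Cauchy--Kowalevski and Holmgren type theorems, arXiv:1905.02109.

\end{thebibliography}

\end{document}
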